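\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Zip Tree Depth by Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the depth theorem for \emph{zip trees}, due to Tarjan,
Levy, and Timmel \cite{TLT}: in an $n$-node zip tree each node has expected
depth at most $(3/2)\lg n+O(1)$, and for every $c\ge1$ the whole tree has depth
$O(c\lg n)$ with probability at least $1-1/n^c$.

Both halves come from one induction. From a sequence of geometric ranks, delete
the first term and all terms that fail to beat it. What remains is, up to a
shift, a shorter sequence of the same kind. We call this step \emph{thinning}.
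The proof needs no Chernoff bound, generating function, or stopping time.

The resulting bounds are explicit. We express the expected depth of each node
exactly in terms of expected maximum ranks and show that it is at most
$(3/2)\lg n$, with no additive term. The depth of the tree is less than
$3(c+3)\lg n$ with probability at least $1-1/n^c$.
\end{abstract}

\section{Introducing: Thinning}\label{sec:intro}

\subsection{Preliminaries}

Consider a binary search tree on nodes $x_1,\dots,x_n$, numbered in increasing
order by key. We count a node among its own ancestors and descendants. The
\emph{depth} of a node is the number of its proper ancestors, and the depth of
the tree is the largest depth of a node. We write $\lg$ for $\log_2$ and take
$n\ge2$.

A \emph{rank} is a random integer $r\ge0$ with $\Pr(r\ge k)=2^{-k}$ for
$k=0,1,2,\dots$. It has mean $1$, and it is \emph{memoryless}: for any integer
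$b\ge0$, conditioned on $r\ge b$, the excess $r-b$ is again a rank.

Give each node $x_i$ an independent rank $r_i$. Say that $x_i$ \emph{beats}
$x_j$ if $r_i>r_j$, or if $r_i=r_j$ and $i<j$. This orders the nodes totally.
The \emph{zip tree} is the binary search tree in which every node beats its
children. The update algorithms of \cite{TLT} maintain this tree. As in that
paper, the updates are assumed not to depend on the ranks, so the ranks of the
nodes present at any given time are independent and distributed as above.

\subsection{Intuition}

To list the ancestors on one side of a node, walk away from it in key order and
note each node that beats all those seen so far. We can instead work by
elimination. Whenever we reach an ancestor, we strike out every more distant
node that fails to beat it. The nearest remaining node is the next ancestor.

By memorylessness, every round of elimination looks like the first, and two
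things happen in it. The rank needed to stay in contention rises, on average by
$1$ on the side of smaller keys and by $2$ on the side of larger keys. Since it
ends at about $\lg n$, we expect $\lg n+(1/2)\lg n$ rounds in all. Also, each
contender stays in with probability at most $2/3$. After $O(\log n)$ rounds it
is therefore very unlikely that any is left.

\subsection{Definition of Thinning}\label{sec:thinning}

Fix a \emph{margin} $\delta\in\{0,1\}$. A term of an integer sequence
$a_1,\dots,a_m$ is a \emph{record} if it exceeds every earlier term by at least
$\delta$. In particular, $a_1$ is a record. Records are \emph{weak} if
$\delta=0$ and \emph{strict} if $\delta=1$.

A term after the first \emph{survives} if it is at least $a_1+\delta$. The
\emph{thinned sequence} consists of the survivors, in their original order,
each decreased by $a_1+\delta$. For example, with $\delta=0$ the sequence
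$1,0,1,3,2,3$ thins to $0,2,1,2$. The number of records falls from four to
three, and the maximum falls by $a_1=1$.

\section{Related Work}\label{sec:related}

\subsection{Zip Trees}

The depth theorem is Theorem 2 in the arXiv version of \cite{TLT}. The proof
there generates ranks by coin flips and classifies the flips as relevant or
irrelevant. On each side of a node it shows that the relevant flips form
Bernoulli trials and applies a Chernoff bound. These estimates are then combined
with bounds on the expectation and the tail of the root rank. We keep the
division of the ancestors into two sides and the comparison of their expected
number with a maximum rank. Thinning replaces the two coin-flipping lemmas and
both Chernoff bounds, and our tail bound does not involve the root rank at all.

Gila, Goodrich, and Tarjan \cite{GGT} use the lemmas of \cite{TLT} to find the
expected depths of the smallest and largest keys. Hetzenberger, Moser, and
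Zuleger \cite{HMZ} formally verify an expected cost of at most
$(3/2)(\lg n+1)$, staying close to the original proof.

\subsection{Treaps and Skip Lists}

Our description of ancestors (Lemma \ref{lem:ancestor}) is that of Seidel and
Aragon for treaps \cite{SA}, with ties allowed. Tracing a search path backward
is Pugh's method for skip lists \cite{Pugh}, which are isomorphic to zip trees
\cite{TLT}. The expected search cost of a skip list also has a short
level-by-level analysis \cite[Section 4.4]{Morin}. The sum in our proof of
Theorem \ref{thm:rank} is the standard one used there for the number of levels.

\subsection{Records}

Prodinger \cite{Prodinger} obtained precise asymptotics for the numbers of weak
and strict records in geometric samples by using generating functions. Gouet,
L\'opez, and Sanz showed that in such samples the record count minus a suitable
multiple of the running maximum is a martingale; see \cite{GLLS} for an account.
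The expectation identity in Lemma \ref{lem:records} is thus known in substance.
Repeated elimination with a random survival probability is the idea of Gnedin's
Bernoulli sieve \cite{Gnedin}. Bounding the duration of a process by the
expected shrinkage in each step is also standard; see Karp \cite{Karp}. Our
contribution is to observe that a single thinning step yields both halves of the
depth theorem. The proofs below use none of the cited results.

\section{Properties of Zip Trees}\label{sec:properties}

\subsection{Behavior of Node Ranks}

\begin{lemma}[After \cite{SA}]\label{lem:ancestor}
Node $x_j$ is an ancestor of $x_i$ if and only if it beats every other node in
the interval from $x_i$ to $x_j$, ends included.
\end{lemma}

\begin{proof}
The nearest common ancestor $z$ of $x_i$ and $x_j$ lies in this interval, and
its subtree contains the interval. So $z$ is the one node of the interval that
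beats all the others. Node $x_j$ is an ancestor of $x_i$ exactly when $x_j=z$.
\end{proof}

Let $\mu_m$ be the expected maximum of $m$ independent ranks. The expected rank
of the root is $\mu_n$.

\begin{theorem}\label{thm:rank}
For all $m\ge1$, we have $\mu_m\le\lg m+1$.
\end{theorem}

\begin{proof}
The maximum is at least $k$ with probability at most $m2^{-k}$. Write
$\lg m=j+f$ with $j$ an integer and $0\le f<1$. Since $2^f\le1+f$ by convexity,
\[
\mu_m\le\sum_{k\ge1}\min\{1,m2^{-k}\}=j+2^f\le\lg m+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:records}
Fix $\delta\in\{0,1\}$ and let $a_1,\dots,a_m$ be independent ranks. Let $N$ be
the number of records and let $K=\delta+\max_j a_j$, with $N=K=0$ if $m=0$. Let
$p=2/3$ if $\delta=0$ and $p=1/3$ if $\delta=1$. Then
\[
\E K=(1+\delta)\,\E N,
\qquad\text{and}\qquad
\Pr(N>t)\le mp^t\quad\text{for every integer }t\ge0.
\]
\end{lemma}

\begin{proof}
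We use induction on $m$. Both claims are trivial for $m=0$, so let $m\ge1$. Let
$m'<m$, $N'$, and $K'$ be the corresponding quantities for the thinned sequence.
A later term that does not survive is not a record. It is also at most $a_1$, so
it affects neither the maximum nor whether any survivor is a record. Hence
\[
N=1+N',\qquad K=a_1+\delta+K'.
\]

Condition on $a_1$ and on which terms survive. By memorylessness, the thinned
sequence then consists of $m'$ independent ranks, so the induction hypothesis
applies to it. Averaging over the conditioning and using $\E a_1=1$ gives
\[
\E K=1+\delta+\E K'=(1+\delta)(1+\E N')=(1+\delta)\,\E N.
\]
Each later term survives with probability
$\sum_{k\ge0}2^{-k-1}2^{-k-\delta}=p$, so $\E m'\le mp$. The second claim is
trivial for $t=0$, and for $t\ge1$ the same averaging gives
\[
\Pr(N>t)=\Pr(N'>t-1)\le(\E m')\,p^{t-1}\le mp^t.\qedhere
\]
\end{proof}

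\subsection{Depth of a Zip Tree}

\begin{theorem}\label{thm:depth}
In an $n$-node zip tree, the expected depth of $x_i$ is
\[
\mu_i+\tfrac12\mu_{n-i+1}-\tfrac32
\;\le\;\lg i+\tfrac12\lg(n-i+1)\;\le\;\tfrac32\lg n.
\]
For every $c\ge1$, with probability at least $1-1/n^c$ the depth of the tree is
less than $3(c+3)\lg n\le12c\lg n$.
\end{theorem}

\begin{proof}
Let $\ell$ and $h$ be the numbers of ancestors of $x_i$ with smaller and larger
key, respectively, so that its depth is $\ell+h$. By Lemma \ref{lem:ancestor},
$\ell+1$ is the number of weak records in $r_i,r_{i-1},\dots,r_1$, and $h+1$ is
the number of strict records in $r_i,r_{i+1},\dots,r_n$. Lemma
\ref{lem:records} gives
\[
\E\ell+1=\mu_i,\qquad \E h+1=\tfrac12(\mu_{n-i+1}+1).
\]
Adding these and applying Theorem \ref{thm:rank} proves the first half.

Lemma \ref{lem:records} also gives $\Pr(\ell\ge t)\le n(2/3)^t$ and
$\Pr(h\ge t)\le n(1/3)^t$. By rounding $t$ up, these hold for all real $t\ge0$.
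Let $u=(c+3)\lg n$. If $\ell+h\ge3u$, then $\ell\ge2u$ or $h\ge u$. A union
bound over the nodes shows that the tree has depth at least $3u$ with
probability at most
\[
n^2\bigl((4/9)^u+(1/3)^u\bigr)\le2n^2\,2^{-u}=2/n^{c+1}\le1/n^c.\qedhere
\]
\end{proof}

\section{Comments and Extensions}\label{sec:comments}

The proof of the depth theorem is now complete. We add three consequences of the
same calculations.

First, the bound on expected depth is tight to within an additive constant for
every node. The maximum of $m$ ranks is less than $k$ with probability
$(1-2^{-k})^m\le2^k/m$. Summing over $1\le k\le\lfloor\lg m\rfloor$ gives
$\mu_m\ge\lg m-3$. The expected depth of $x_i$ is therefore at least
$\lg i+\frac12\lg(n-i+1)-6$, which for the median node is $(3/2)\lg n-O(1)$.

Second, the union bound in Theorem \ref{thm:rank} shows that the root rank
exceeds $(c+1)\lg n$ with probability at most $1/n^c$. This is the argument of
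\cite{TLT} that $O(\log\log n)$ bits per rank suffice with high probability.

Third, thinning bounds the restructuring done by an update. Let $P$ be the path
that starts at the left child of $x_i$ and follows right children, and let $Q$
be the path that starts at its right child and follows left children. Either may
be empty. Deleting $x_i$ merges these paths, and inserting $x_i$ creates them.
Each operation changes at most $|P|+|Q|+O(1)$ pointers, where $|\cdot|$ counts
nodes. The next result is an explicit form of Theorem 4 of \cite{TLT}.

\begin{theorem}\label{thm:updates}
The expected value of $|P|+|Q|$ is at most $2$. For every integer $t\ge0$, we
have $\Pr(|P|+|Q|>2t)\le(2/3)^t$.
\end{theorem}

\begin{proof}
Path $P$ consists of the ancestors of $x_{i-1}$ in the left subtree of $x_i$. By
Lemma \ref{lem:ancestor}, these correspond to the weak records of
$r_{i-1},\dots,r_1$ that are less than $r_i$. Likewise, $Q$ corresponds to the
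strict records of $r_{i+1},\dots,r_n$ that are less than $r_i+1$.

In the setting of Lemma \ref{lem:records}, let $s$ be one more independent rank,
and let $L$ count the records less than $s+\delta$. We claim that
$\Pr(L>t)\le(1-p)p^t$, and use induction on $t$. We may assume $m\ge1$. The
event $L>0$ requires $a_1<s+\delta$, which has probability $1-p$. For $t\ge1$,
the event $L>t$ requires a second record less than $s+\delta$. This forces
$s\ge a_1+\delta$, which has probability $p$. Condition on this inequality, on
$a_1$, and on which terms survive. Then $s-a_1-\delta$ is a rank independent of
the thinned sequence, and $L\le1+L'$, where $L'$ is the corresponding count for
that rank and sequence. The claim follows.

Summing over $t$ gives $\E L\le1$, so $\E(|P|+|Q|)\le2$. Finally,
\[
\Pr(|P|+|Q|>2t)\le\Pr(|P|>t)+\Pr(|Q|>t)
\le\tfrac13(2/3)^t+\tfrac23(1/3)^t\le(2/3)^t.\qedhere
\]
\end{proof}

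\end{document}
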